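\documentclass{amsart}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{sublem}{Sublemma}

\begin{document}
\title[Polygon index of 3-superbridge knots]{Knots of superbridge index 3 have bounded polygon index}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give an elementary proof of Jeon and Jin's theorem that only
finitely many knots have superbridge index 3, by counting the
edges of a polygon which a plane can cut. A separate argument,
based on Denne's alternating quadrisecants, shows that these
knots are the trefoil and the figure eight knot.
\end{abstract}
\maketitle

\section{Introduction}
By a {\em knot\/} we mean a piecewise smooth simple closed curve
$K$ in $\mathbb R^3$, and we write $[K]$ for its knot type. A
{\em polygon\/} is a knot made of finitely many line segments. It
is {\em inscribed\/} in $K$ if its vertices lie on $K$ in the
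same cyclic order. The {\em polygon index\/} of $[K]$ is the
least number of edges of a polygon in $[K]$.

For a unit vector $\vec v$, let $b_{\vec v}(K)$ count the local
maxima of the height function $x\mapsto x\cdot\vec v$ on $K$, an
interval of maxima being counted once. Minimizing over both
$\vec v$ and the knots in $[K]$ gives the bridge index, which
Schubert defined in 1954~\cite{schubert}. In 1987,
Kuiper~\cite{kuiper} took the worst direction instead of the best
one. His {\em superbridge number\/} and {\em superbridge index\/}
are
$$s(K)=\max_{\|\vec v\|=1}b_{\vec v}(K)
\qquad\text{and}\qquad
s[K]=\min_{K^\prime\in[K]}s(K^\prime).$$
He showed that the trivial knot has index 1, that every other
knot has index at least 3, and that the torus knots of type
$(2,q)$ with $q\ge5$ all have index 4. In 1999, Jeon and
Jin~\cite{jeon-jin} found that no such infinite family exists for
index 3.

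\begin{thm}[Jeon--Jin]\label{thm:finite}
The set of knot types with superbridge index 3 is finite.
\end{thm}

\section{3-superbridge knots}
Jeon and Jin project the knot along a quadrisecant, a line
meeting it in four points, which they choose to be topologically
nontrivial by a result of Kuperberg~\cite{kuperberg}. They bring
the projection into a normal form and then bound its twists case
by case. To our knowledge, the later work on 3-superbridge knots
all rests on that analysis. We bound edges rather than crossings.

\begin{thm}\label{thm:edges}
If $s[K]=3$, then the polygon index of $[K]$ is at most 540.
\end{thm}

A polygon with $n$ edges has a diagram with at most $\binom n2$
crossings, so Theorem~\ref{thm:edges} implies
Theorem~\ref{thm:finite}. Its proof, in Section~\ref{sec:proof},
uses no quadrisecants, no diagrams and no torus knots. The only
result quoted is the existence of an inscribed polygon of the
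same knot type.

Two ideas are shared with~\cite{jeon-jin}: straightening an arc
does no harm, and a plane crossed eight times gives a
contradiction. They go back to Milnor~\cite{milnor} and
Kuiper~\cite{kuiper}. Deleting a vertex whose triangle is not
pierced is a standard device in the study of polygon index; see,
for instance, Calvo~\cite{calvo}.

The constant 540 is crude, and a different argument gives the
exact answer. In~\cite{jeon-jin-2}, Jeon and Jin left twelve
candidates and conjectured that only two of them have index 3.
Adams et al.~\cite{adams} later removed $8_7$ by means of
alternating quadrisecants, as recounted in~\cite{shonkwiler}. In
Section~\ref{sec:four} we prove the conjecture.

\begin{thm}\label{thm:two}
The only knots with superbridge index 3 are the trefoil knots and
the figure eight knot.
\end{thm}

Unlike Theorem~\ref{thm:edges}, this depends on two substantial
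known theorems. The proof of Theorem~\ref{thm:edges} makes no use
of it.

\section{Proof of Theorem~\ref{thm:edges}}\label{sec:proof}
We need only the following property of a knot with $s(K)=3$.
\begin{equation}\label{eqn:six}
\parbox{0.8\textwidth}{\sl No eight points of the knot, taken in
cyclic order, lie alternately on the two open sides of a plane.}
\end{equation}
It holds because eight such points would force four local maxima
in the direction normal to the plane.

Say that a plane {\em cuts\/} an edge if it strictly separates
the end points. By shifting a plane slightly off the vertices, we
see that a polygon satisfies (\ref{eqn:six}) if and only if no
plane cuts more than six of its edges, and that any failure of
(\ref{eqn:six}) is exhibited by eight vertices. Hence
(\ref{eqn:six}) passes from a knot to every polygon inscribed in
it.

An {\em ear\/} of a polygon is the solid triangle spanned by two
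consecutive edges, which we call the edges of the ear. An edge
{\em pierces\/} an ear if it meets the ear but shares no vertex
with it. Such a pair is a {\em piercing\/}; it involves five
vertices and three edges of the polygon. If no four vertices are
coplanar, the edge and the ear meet in a single point, interior
to both, called the {\em point\/} of the piercing. Piercings are
{\em disjoint\/} if they have no vertex in common.

\begin{lem}\label{lem:polygon}
If $s[K]=3$, then $[K]$ contains a polygon $P$ satisfying
(\ref{eqn:six}) such that
\begin{itemize}
\item[(a)] no four vertices are coplanar;
\item[(b)] a plane through the points of three mutually disjoint
piercings contains no vertex;
\item[(c)] every ear is pierced.
\end{itemize}
\end{lem}

{\sc Proof:} We may assume $s(K)=3$. A knot of finite superbridge
number has finite total curvature, so it has an inscribed polygon
of the same type~\cite[\S\S3--4]{milnor}. Thus $[K]$ contains
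polygons satisfying (\ref{eqn:six}). Among those with the fewest
vertices, let $P$ have the fewest affinely dependent sets of at
most four vertices. Small moves of the vertices neither change
the knot type nor create new dependent sets.

(a) Suppose $S$ is a minimal dependent set of at most four
vertices, and let $L$ be the line or plane it spans. Being
knotted, $P$ does not lie in $L$. So $P$ contains a path
$p_i\cdots p_j$ whose only vertex in $S$ is $p_i$ and whose only
vertex outside $L$ is $p_j$. Slide $p_{j-1}$ slightly toward
$p_j$, then $p_{j-2}$ toward the new $p_{j-1}$, and so on down to
$p_i$. Each slide takes a vertex off $L$, and it preserves
(\ref{eqn:six}) because the new polygon is inscribed in the old
one. Since $S-\{p_i\}$ is independent and spans $L$, the set $S$
becomes independent, contrary to the choice of $P$.

(b) Every polygon close enough to $P$ satisfies (\ref{eqn:six}).
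Otherwise, in the limit, eight vertices of $P$ would lie
alternately on the two closed sides of a plane. By (a), those on
the plane are affinely independent, so a slight motion of the
plane would make the alternation strict.

We may therefore perturb $P$ freely. By (a), small moves do not
change which edges pierce which ears. Consider a vertex $p$ and
three mutually disjoint piercings. Two of the piercings do not
involve $p$, and the point of the third is not $p$. Translating
the five vertices of either of the two moves its point in any
desired direction, while $p$ and the other two points stay fixed.
So a small move makes $p$ and the three points affinely
independent. Doing this for each of the finitely many choices in
turn gives (b).

(c) By (a), an unpierced ear meets $P$ only in its two edges.
Replacing them by the third side of the ear would give an
inscribed polygon of the same type with fewer vertices.~\qed

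\medskip
Fix such a polygon $P$, and suppose that it has more than 540
edges.

\begin{sublem}\label{sublem:six}
A plane through the points of three mutually disjoint piercings
cuts the three piercing edges, exactly one edge of each of the
three ears, and no other edge.
\end{sublem}

{\sc Proof:} The plane contains no vertex, and it passes through
an interior point of each of the three edges and of each of the
three ears. So it cuts each piercing edge and at least one edge
of each ear. These are six different edges, and (\ref{eqn:six})
allows no more.~\qed

\begin{sublem}\label{sublem:many}
Given at most ten vertices, there are three mutually disjoint
piercings which involve none of them.
\end{sublem}

{\sc Proof:} For an edge $e$, take a plane containing $e$ and no
further vertex. It cuts an edge of every ear pierced by $e$. It
cuts at most six edges, each of which belongs to two ears, so $e$
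pierces at most 12 ears. Now choose one piercing for each ear. A
vertex is involved in at most $3+2\cdot12=27$ of the chosen
piercings. As there are more than $27\cdot20$ of them, any twenty
vertices are avoided by one. Pick the three piercings one after
another.~\qed

\medskip
The {\em gap\/} of a piercing is the number of edges in the
shorter of the two paths of $P$ leading from its ear to its
piercing edge. Let $X$ be a piercing with the least gap. Number
the vertices so that $X$ consists of the ear $p_0p_1p_2$ and the
edge $p_kp_{k+1}$, and has gap $k-2\ge1$.

\smallskip\noindent{\sc Case 1. \sl $k\ge4$.}\ --- Let $Y$ be a
piercing of the ear $p_2p_3p_4$. Its piercing edge is not on the
path $p_0\cdots p_{k+1}$, for otherwise its gap would be at most
$\max\{1,k-4\}<k-2$.

By Sublemma~\ref{sublem:many}, there are three piercings disjoint
from each other and from $X$ and $Y$. Each has two parts, namely
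the pair of edges of its ear and its piercing edge. Since these
avoid $p_2$ and $p_k$, each part lies either on the path
$\alpha=p_2\cdots p_k$ or off it. For two of the three piercings,
say $Z$ and $W$, the numbers of parts on $\alpha$ have the same
parity.

Apply Sublemma~\ref{sublem:six} to the plane through the points
of $Y$, $Z$ and $W$. It cuts $\alpha$ once on account of $Y$ and
an even number of times on account of $Z$ and $W$, so it
separates $p_2$ from $p_k$. It cuts none of $p_0p_1$, $p_1p_2$,
$p_kp_{k+1}$. Hence it separates the ear $p_0p_1p_2$ from the
edge $p_kp_{k+1}$ which pierces it, a contradiction.

\smallskip\noindent{\sc Case 2. \sl $k=3$.}\ --- Let $q$ be the
point of $X$, and let $Y$ and $Y^\prime$ be piercings of the ears
$p_1p_2p_3$ and $p_2p_3p_4$. Neither piercing edge is on the path
$p_0\cdots p_4$. Indeed, the only possibility is that $p_0p_1$
pierces $p_2p_3p_4$. But that ear meets the plane of $p_0p_1p_2$
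in the segment $p_2q$, which misses $p_0p_1$.

By Sublemma~\ref{sublem:many}, there are piercings $Z$ and $W$
disjoint from each other and from $X$, $Y$ and $Y^\prime$. Let
$f$ and $g$ be nonzero affine functions vanishing at the points
of $Y,Z,W$ and of $Y^\prime,Z,W$, respectively. By
Sublemma~\ref{sublem:six}, each changes sign exactly once along
$p_0\cdots p_4$, and does so on the ear of $Y$ or of $Y^\prime$,
respectively. So we may take their signs to be as in the first
two rows below, where a dot stands for either sign.
$$\begin{array}{c|ccccc}
    & p_0 & p_1 & p_2 & p_3 & p_4\\ \hline
f   & - & - & \cdot & + & +\\
g   & + & + & + & \cdot & -\\
f-g & - & - & + & - & +
\end{array}$$
As $q$ lies both on $p_3p_4$ and in $p_0p_1p_2$, we have $f(q)>0$
and $g(q)>0$. Rescale so that $f(q)=g(q)$. The signs of $f-g$ at
$p_0$, $p_1$ and $p_4$ follow from the first two rows. Its signs
at $p_2$ and $p_3$ are then forced, because it vanishes at $q$,
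an interior point of both $p_0p_1p_2$ and $p_3p_4$. Thus the
plane $f-g=0$ passes through the points of $X$, $Z$ and $W$ and
cuts $p_2p_3$, contradicting Sublemma~\ref{sublem:six}.

\medskip
Therefore $P$ has at most 540 edges. This proves
Theorem~\ref{thm:edges}, and with it
Theorem~\ref{thm:finite}.~\qed

\section{An example}
The configuration of Case~2 does occur in a short polygon.
Consider the hexagon with vertices
$$\begin{array}{lll}
p_0=(1,-1,4),& p_2=(4,1,-1),& p_4=(-1,4,1),\\
p_1=(-4,1,-1),& p_3=(-1,-4,1),& p_5=(1,-1,-4).
\end{array}$$
Its projection along $(1,1,1)$ is the three crossing diagram of a
trefoil knot. The edge $p_3p_4$ pierces $p_0p_1p_2$ at
$(-1,\frac15,1)$, and $p_5p_0$ pierces $p_1p_2p_3$ at
$(1,-1,-\frac15)$. The map $(x,y,z)\mapsto(z,x,y)$ sends $p_i$ to
$p_{i+2}$, so every ear is pierced with gap 1. There is no
contradiction, since a hexagon has no room for $Z$ and $W$.

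\section{Knots up to 4 crossings}\label{sec:four}
We now prove Theorem~\ref{thm:two}. The trefoil and figure eight
knots have superbridge index 3~\cite{kuiper,jin}, so it suffices
to show that every 3-superbridge knot has a diagram with at most
four crossings. We quote two theorems.

\begin{thm}[Denne~\cite{denne}]\label{thm:denne}
Every nontrivial tame knot has an alternating quadrisecant, that
is, a line containing four points $a,b,c,d$ of the knot in this
order, whose cyclic order along the knot is $a,c,b,d$.
\end{thm}

\begin{thm}[P\'olya--Schoenberg~\cite{polya-schoenberg}]\label{thm:ps}
For a continuous real function $f$ of period $2\pi$, let $V_mf$
be its convolution with the kernel $\cos^{2m}(t/2)$, normalized
to have integral 1 over a period. Unless $V_mf$ vanishes
identically, its number of zeros in a period, counted with
multiplicity, is at most the number of cyclic sign changes of
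$f$.
\end{thm}

Take a polygon $P$ of the given type satisfying (\ref{eqn:six}),
parametrized piecewise linearly, and put $K=V_mP$. For large $m$,
the curve $K$ is uniformly close to $P$, and its velocity is
close to a weighted average of the velocities on two adjacent
edges. So $K$ is a smooth knot of the same type, and in
particular is not planar. Since $h\circ K=V_m(h\circ P)$ for
every affine function $h$, Theorem~\ref{thm:ps} gives
\begin{equation}\label{eqn:mult}
\parbox{0.8\textwidth}{\sl $K$ meets every plane at most six
times, counted with multiplicity.}
\end{equation}
This property survives $C^\infty$-small perturbations, since by
Rolle's theorem seven zeros persist, with multiplicity, in a
limit.

Let $\mathcal Q$ be an alternating quadrisecant of $K$, and
choose $O\in\mathcal Q-K$ between $b$ and $c$. After a small
perturbation fixing $a,b,c,d$, we may assume that $K$ has no
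other point on $\mathcal Q$ and that the radial projection from
$O$ onto a sphere is a regular diagram. It has one crossing from
$a,b$ and one from $c,d$; call the other crossings {\em
ordinary}. We identify an ordinary crossing $X$ with the open ray
from $O$ containing its two points, and write $H_X$ for the plane
containing $X$ and $\mathcal Q$. By {\em arcs\/} we now mean the
four components of $K-\mathcal Q$.

Each arc joins the two sides of $O$ on $\mathcal Q$, which is the
reason why $O$ lies in the second hull of $K$ in the sense
of~\cite{ckks}. The counts below have counterparts for the
parallel projection in Sublemmas 1, 3 and 7 of~\cite{jeon-jin},
the last of which also uses planes through such a point $O$. What
is new is to take $O$ as the center of projection.

\begin{sublem}\label{sublem:counts}
{\rm(i)} $H_X$ meets $K-\mathcal Q$ only in the two points of
$X$, and does so transversally. In particular, it contains no
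other ordinary crossing.

{\rm(ii)} Two distinct arcs form at most one ordinary crossing.

{\rm(iii)} No open half-space whose boundary contains
$\mathcal Q$ meets all four arcs.
\end{sublem}

{\sc Proof:} (i) The points $a,b,c,d$ and the two points of $X$
exhaust (\ref{eqn:mult}).

(ii) Suppose they form two, $X$ and $Y$. By (i), these rays span
a plane meeting $\mathcal Q$ only at $O$. It separates the ends
of every arc, so it meets every arc an odd number of times,
counted with multiplicity. The total is at least $3+3+1+1=8$.

(iii) Otherwise the boundary plane, translated slightly into the
half-space, would meet every arc twice.~\qed

\begin{sublem}\label{sublem:kinks}
The self-crossings of the arcs can be removed from the diagram by
first Reidemeister moves.
\end{sublem}

{\sc Proof:} Let $X$ be a self-crossing of an arc, and let
$\lambda$ be the subarc joining its two points. For any other
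ordinary crossing $Y$, the ends of $\lambda$ lie on the same side
of $H_Y$. By (i), $\lambda$ contains both points of $Y$ or
neither. So the only crossings on the image of $\lambda$ are
self-crossings whose loops are nested in it. An innermost loop is
a kink free of other crossings, and we remove the loops from the
innermost outward.~\qed

\begin{sublem}\label{sublem:two}
At most two ordinary crossings are formed by distinct arcs.
\end{sublem}

{\sc Proof:} Suppose $X$, $Y$ and $Z$ are three such crossings.
By (ii), they are formed by three different pairs of arcs. By
(i), any two of the crossings lie in an open half-space whose
boundary contains $\mathcal Q$. So by (iii), any two of the pairs
have an arc in common. Two cases remain.

\smallskip\noindent{\sc Case 1. \sl The pairs are the three pairs
from a set of three arcs.}\ --- Projected along $\mathcal Q$, the
three rays give pairwise independent vectors in a plane. In a
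linear relation among them, two coefficients have the same sign,
say those of $Y$ and $Z$. Then $H_X$ separates $Y$ from $Z$. The
arc common to $Y$ and $Z$ therefore meets $H_X$, although it
takes no part in $X$. This contradicts (i).

\smallskip\noindent{\sc Case 2. \sl One arc belongs to all three
pairs.}\ --- Let $X$ be the first of the three crossings along
this arc. By (i), the arc does not meet $H_X$ again, so $Y$ and
$Z$ lie on the same side of $H_X$. Turning $H_X$ slightly about
$\mathcal Q$ puts $X$ on that side as well. That side then meets
all four arcs, contradicting (iii).~\qed

\medskip
By Sublemmas~\ref{sublem:kinks} and~\ref{sublem:two}, the knot
has a diagram with at most $2+2$ crossings. This proves
Theorem~\ref{thm:two}.~\qed

\medskip
The nine remaining candidates $5_2$, $6_1$, $6_2$, $6_3$, $7_2$,
$7_3$, $7_4$, $8_4$ and $8_9$ were known to have superbridge
index 3 or 4~\cite{shonkwiler}. By Theorem~\ref{thm:two}, all of
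them have index 4.

\end{document}
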